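\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{str}[thm]{Strategy}
\newtheorem{question}{Question}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{On the Waiter-Client Phase Transition and Saved Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the game in which Waiter repeatedly offers $b+1$ new edges of $K_n$ and Client keeps one of them. For every $b<2n$ we determine, up to a constant factor, the order of the largest component that Waiter can force in Client's graph. In particular the critical window has width $\Theta(n^{2/3})$, which solves a problem of Bednarska-Bzd\k{e}ga, Hefetz, Krivelevich and \L uczak. We also disprove their conjecture on the giant component: for $b=(1-\e)n$ and small $\e$, its order lies between $2.01\e n$ and $2.5\e n$.
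\end{abstract}

\section{Introduction}

In a positional game two players divide the elements of a finite \emph{board} between them. Our board is the edge set of $K_n$, and we study the \emph{Waiter-Client games} that Beck~\cite{Beck02} introduced as Picker-Chooser games. In each round Waiter offers $b+1$ unclaimed edges, Client keeps one of them and Waiter takes the others. Once fewer than $b+1$ edges remain, they all go to Waiter. The integer $b$ is called the \emph{bias}.

Let $L(n,b)$ be the largest $k$ such that Waiter can force a component with at least $k$ vertices in Client's graph. Under random play this graph resembles $G(n,p)$ with $p=1/(b+1)$, which has a phase transition at $p=1/n$~\cite{ER}. Bednarska-Bzd\k{e}ga, Hefetz, Krivelevich and \L uczak~\cite{BHKL} showed that the game has one at the same point. They proved that $L(n,b)=O(\e^{-2}\ln n)$ for $b\ge(1+\e)n$, that $L(n,b)=\Omega(\ln n)$ for $b=O(n)$, and that
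\begin{equation}\label{eq:old}
L(n,b)\ge\min\{n,\,2(n-b-1)\}
\end{equation}
for all $n$ and $b$. At $b=n$ these bounds leave everything between order $\ln n$ and order $n$ open, and they posed the following problem.

\begin{question}[{\cite[Section 5]{BHKL}}]\label{qu}
What is the width of the critical window?
\end{question}

For the corresponding Maker-Breaker game the width is $O(\sqrt n)$, by a result of Bednarska and \L uczak~\cite{BL}. For random play it has order $n^{2/3}$, by results of Bollob\'as~\cite{Bol} and \L uczak~\cite{Luc}. Nenadov~\cite{Nen} recently proved that Waiter can force any increasing property with threshold probability $p_c$ if $b+1\le 1/(128p_c)$, but a constant factor in the bias is too much to lose here. We answer Question~\ref{qu} by finding the order of $L(n,b)$ throughout the transition.

\begin{thm}\label{thm:window}
For $n$ large enough, and with absolute implicit constants,
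\[
L(n,b)=\begin{cases}
\Theta\big(\e^{-2}\ln(1+\e^3n)\big)&\text{if } b+1=(1+\e)n \text{ and } n^{-1/3}\le\e\le1,\\
\Theta(n^{2/3})&\text{if } |b+1-n|\le n^{2/3},\\
\Theta(\e n)&\text{if } b+1=(1-\e)n \text{ and } n^{-1/3}\le\e<1.
\end{cases}
\]
In particular, $L(n,b)=\Theta(n^{2/3})$ if and only if $b=n+O(n^{2/3})$.
\end{thm}

For $b=(1-\e)n$ the bound~\eqref{eq:old} is about $2\e n$, which agrees to first order with the giant component of the random graph. The same authors expected that Waiter can do no better. We paraphrase their conjecture as follows.

\begin{conj}[{\cite[Conjecture 5.1]{BHKL}}]\label{conj}
For fixed $\e>0$, $b=(1-\e)n$ and large $n$, the bound~\eqref{eq:old} is best possible.
\end{conj}

This has a natural reading in terms of the \emph{connected rules} that Corsten, Mond, Pokrovskiy, Spiegel and Szab\'o~\cite{CMPSS} used to study odd cycle games. Suppose that Waiter starts at one vertex and only offers edges touching its component. When that component reaches $k$ vertices, all edges offered so far touch its first $k-1$ vertices. Hence $(k-1)(b+1)\le(k-1)(n-k/2)$, that is $k\le2(n-b-1)$. Conjecture~\ref{conj} therefore says that connected play is optimal. We show that it is not, even to first order in $\e$.

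\begin{thm}\label{thm:giant}
If $\e>0$ is small enough, $n\ge n_0(\e)$ and $b=\lfloor(1-\e)n\rfloor$, then
\[
2.01\,\e n\le L(n,b)\le 2.5\,\e n .
\]
\end{thm}

Our starting point is the accounting behind the Breaker strategy of~\cite{CMPSS}. There a tree absorbs one vertex per round, and the game is decided by counting the \emph{saved} edges, which end up among the vertices of the tree without a move having been spent on them. We let Waiter grow many trees in this way and make him spend the saved edges later. For Theorem~\ref{thm:window} they form a new board on which he has finer control over Client, and for Theorem~\ref{thm:giant} they join his trees together. Client's strategy limits what such edges can be worth.

\medskip
We use the following notation. For a graph $G$, the numbers of vertices and edges are $v(G)$ and $e(G)$, and $e_G(U)$ counts the edges inside a vertex set $U$. We write $x_+=\max\{x,0\}$. Client's graph has vertex set $[n]$, and unclaimed edges are called \emph{free}. Waiter can always act as if the bias were larger, by offering only $b+1$ of the intended edges and treating the others as his own. In particular $L(n,b)$ is non-increasing in $b$. Once he has reached his goal, he plays arbitrarily.

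\medskip\noindent\textbf{Outline.} Section~\ref{sec:client} gives a strategy for Client that yields the upper bounds in both theorems. Sections~\ref{sec:window} and~\ref{sec:giant} give the strategies for Waiter that complete the proofs of Theorems~\ref{thm:window} and~\ref{thm:giant}. Section~\ref{sec:remarks} lists some open questions.

\section{A strategy for Client -- Proof of the upper bounds}\label{sec:client}

Client cannot hope to keep her components as small as those of $G(n,p)$. The random graph wastes edges inside its giant component, and Waiter may save these and use them to attach further trees. She therefore tracks a parameter in which each such edge counts as $s$ vertices. Fix a real number $s\ge1$, let $p=1/(b+1)$ and define
\[
f(G)=\max_{U\subseteq[n]}\big(s\,e_G(U)-(s-1)|U|\big).
\]
For a set $F$, let $F_p$ be the random subset containing each element independently with probability $p$.

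\begin{str}\label{str:client}
The \emph{potential} of a position with Client's graph $C$ and free edges $F$ is $\E f(C\cup F_p)$. Client always keeps an offered edge that minimises the potential of the resulting position.
\end{str}

\begin{obs}\label{obs:f}
The function $f$ is increasing and \emph{supermodular}, that is $f(G\cup G')+f(G\cap G')\ge f(G)+f(G')$. Moreover, summing over the components $H$ of $G$,
\begin{equation}\label{eq:f}
f(G)=\sum_H\big(v(H)+s(e(H)-v(H))\big)_+ .
\end{equation}
\end{obs}

\begin{proof}
Monotonicity is clear. If $U$ and $U'$ are optimal for $G$ and $G'$, then supermodularity follows from $e_{G\cup G'}(U\cup U')+e_{G\cap G'}(U\cap U')\ge e_G(U)+e_{G'}(U')$. Adding to $U$ a vertex with a neighbour in $U$ gains at least $1$. Thus an optimal $U$ is a union of components, which gives~\eqref{eq:f}.
\end{proof}

The next lemma extends Beck's Erd\H os--Selfridge criterion for Client, see~\cite[Theorem 2.1]{BHKL}. Supermodularity plays a similar role in pipage rounding~\cite{CCPV}.

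\begin{lemma}\label{lem:client}
We have $L(n,b)\le s+\E f(G(n,p))$.
\end{lemma}

\begin{proof}
Suppose that Waiter offers the set $Q$, and put $g(S)=\E f(C\cup S\cup(F\setminus Q)_p)$ for $S\subseteq Q$. This function is supermodular, so $g(S)\ge g(\emptyset)+\sum_{x\in S}(g(\{x\})-g(\emptyset))$. As $p|Q|=1$, the current potential satisfies
\[
\E g(Q_p)\ge\frac1{|Q|}\sum_{x\in Q}g(\{x\}).
\]
If Client keeps $x$, the new potential is $g(\{x\})$. Hence the potential never increases under Strategy~\ref{str:client}, and since $f$ is increasing her final graph satisfies $f(C)\le\E f(G(n,p))$. A component with $k$ vertices gives $f(C)\ge k-s$.
\end{proof}

Let $Y$ count the vertices of $G(n,p)$ whose component contains a cycle or has more than $s$ vertices, and let $X=\sum_H(e(H)-v(H))_+$. By~\eqref{eq:f} and Lemma~\ref{lem:client},
\begin{equation}\label{eq:XY}
L(n,b)\le s+\E Y+s\,\E X .
\end{equation}
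It remains to estimate these expectations, for which we use standard methods, compare~\cite{NP}. Write $c=np$. A \emph{lollipop} at $v$ is a path starting at $v$ together with one more edge from its last vertex to an earlier one. The expected number of lollipops at $v$ with $k$ edges is at most $kc^{k-1}p$.

\begin{lemma}\label{lem:sub}
If $b+1=(1+\e)n$ and $n^{-1/3}\le\e\le1$, then $L(n,b)=O(\e^{-2}\ln(1+\e^3n))$.
\end{lemma}

\begin{proof}
Let $\theta=\ln(1+\e)-\e/(1+\e)\ge\e^2/8$ and $s=\theta^{-1}\ln(1+\e^3n)$. The order of the component of a given vertex is stochastically dominated by the total size $T$ of a branching process with offspring distribution $\mathrm{Bin}(n,p)$. Since $e^\theta(1+p\e)^n\le1+\e$, induction on the number of generations gives $\E e^{\theta T}\le1+\e$. Therefore $\Pr(T>s)\le\e/(e^{\theta s}-1)=1/(\e^2n)$. There is a lollipop at every vertex whose component contains a cycle, so $\E Y\le\e^{-2}+\sum_kkc^k=O(\e^{-2})$.

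Consider the minimal subgraphs with more edges than vertices. Deleting an edge from each of them reduces $X$ to zero, so there are at least $X$ of them. Each consists of a path and two more edges, one at either end of the path. Thus $\E X\le\sum_kk^2n^kp^{k+1}=O(1/(\e^3n))$, and~\eqref{eq:XY} gives the claim.
\end{proof}

\begin{lemma}\label{lem:super}
If $b+1=(1-\e)n$ and $n^{-1/3}\le\e\le1/2$, then $L(n,b)=O(\e n)$.
\end{lemma}

\begin{proof}
Let $\ell=\lceil1/\e\rceil$ and $s=\ell^2$, and note that $c^{3\ell}=O(1)$. Let $\alpha_k$ be the probability that a path with $k$ edges starts at a given vertex. Decreasing events are positively correlated~\cite{Har}, so
\[
\alpha_{k+1}\le1-(1-p\alpha_k)^n\le\frac{c\alpha_k}{1+c\alpha_k/4}.
\]
Taking reciprocals and iterating gives $\alpha_k\le4c^k/k$.

An \emph{arm} at $v$ is a path with $\ell$ edges starting at $v$, or a lollipop at $v$ with at most $\ell$ edges. There is an arm at $v$ with probability $O(1/\ell+\ell^2/n)=O(\e)$. In the same way, there is one with a prescribed first edge with probability $O(p\e)$. If there is no arm at $v$, then its component is a tree whose vertices lie within distance $\ell$ of $v$. The expected number of vertices within that distance is $O(\ell)$, so Markov's inequality gives $\E Y=O(\e n+\ell n/s)=O(\e n)$.

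Next, $2X$ is the sum of $\deg(v)-2$ over the $2$-core, with degrees taken in the core. So $X$ is at most the number of triples of edges $vu_1,vu_2,vu_3$ in the core. Given such a triple, walking in the core without backtracking extends each $vu_i$ to an arm $W_i$ at $v$. The graphs $W_i-v$ are connected, which leaves three cases. In the first two we use the BK inequality~\cite{BK}: the probability that increasing events occur on disjoint sets of edges is at most the product of their probabilities.

\smallskip\noindent\textbf{Case 1.} The graphs $W_i-v$ are pairwise disjoint. Then the arms are edge-disjoint, and such arms exist with probability $O(p^3\e^3)$.

\smallskip\noindent\textbf{Case 2.} Two of them meet, say the first two, and the third is disjoint from both. Then $u_1vu_2$ lies on a cycle of length at most $2\ell$ that is edge-disjoint from $W_3$. This has probability $O(p^2\ell/n)\cdot O(p\e)=O(p^3\e^3)$.

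\smallskip\noindent\textbf{Case 3.} Their union is connected. Then it contains a tree formed by three possibly trivial paths from one vertex to $u_1,u_2,u_3$, with at most $3\ell$ edges in total. Together with the three edges at $v$, this has probability $O(p^3\ell^3/n^2)=O(p^3\e^3)$.

\smallskip
Summing over $v,u_1,u_2,u_3$ gives $\E X=O(\e^3n)$. As $s=O(\e^{-2})=O(\e n)$, the claim follows from~\eqref{eq:XY}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:giant}]
Let $s=0.4\e^{-2}$, and now write $c=1/(1-\e)$ for the limit of $np$. If $G$ has $T_k$ tree components of order $k$, then~\eqref{eq:f} reads
\[
f(G)=n+s(e(G)-n)+\sum_{k<s}(s-k)T_k .
\]
For fixed $k$ we have $\E T_k/n\to t_k=k^{k-2}c^{k-1}e^{-ck}/k!$. If $\rho\in(0,1)$ solves $1-\rho=e^{-c\rho}$, then $\sum kt_k=1-\rho$ and $\sum t_k=1-\rho-c(1-\rho)^2/2$, see~\cite{ER}. It follows that
\begin{equation}\label{eq:limit}
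\lim_{n\to\infty}\frac{\E f(G(n,p))}n=\rho+s\rho\big(c(1-\rho/2)-1\big)+\sum_{k>s}(k-s)t_k .
\end{equation}
As $\e\to0$ we have $\rho\sim2\e$ and $c(1-\rho/2)-1\sim\rho^2/12$. Stirling's formula gives $t_k\le(2\pi)^{-1/2}k^{-5/2}e^{-(c-1-\ln c)k}$, where $c-1-\ln c\sim\e^2/2$. Hence~\eqref{eq:limit} is at most
\[
\Big(2+\frac4{15}+\frac1{\sqrt{2\pi}}\int_{0.4}^\infty(x-0.4)\,x^{-5/2}e^{-x/2}\,dx+o(1)\Big)\e .
\]
The third term equals $0.2289\ldots$, so the three terms sum to less than $2.496$. Lemma~\ref{lem:client} completes the proof.
\end{proof}

\section{A critical strategy for Waiter -- Proof of Theorem~\ref{thm:window}}\label{sec:window}

The missing lower bounds in Theorem~\ref{thm:window} will follow from this statement.

\begin{prop}\label{prop}
There are constants $A,\gamma>0$ with the following property. If $K\ge A$ is even, $n\ge AK^3$ and $b+1\le(1+1/K)n$, then $L(n,b)\ge\gamma K^2\ln(n/K^3)$.
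\end{prop}

Waiter will grow many trees, each with a budget of free edges leading to new vertices. Near $b=n$ the total budget barely changes, so he needs to concentrate it in a few trees. Client can resist by always extending the poorest tree on offer. To counter this, Waiter first creates small components of many different values. He can then offer slightly more valuable components to poorer trees, so that Client's choice hardly matters to first order and a second-order gain remains. This use of a quadratic potential comes from Spencer's balancing games~\cite{Spe}. Offers of nearly equal worth are also central in~\cite{Nen}.

Let $g=\lfloor n/K\rfloor$ and $q=(K+2)g\ge b+1$. We let Waiter offer $q$ edges per round. Fix $K$ disjoint \emph{groups} of $g$ vertices and ignore all other vertices. Put $N=K+4$ and
\[
y_i=\Big\lceil\frac{gN}{N+i}\Big\rceil,\qquad d_i=y_{i-1}-y_i .
\]
All implicit constants in this section are absolute, and $A$ is chosen last.

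\begin{str}\label{str:blocks}
Waiter fixes a round-robin schedule with steps $1,\dots,K-1$, in which every group meets one other group per step and any two groups meet exactly once. For any two groups meeting in step $i$, he plays $d_i$ rounds. In each of them he offers edges between the two groups whose ends are both still isolated in Client's graph.
\end{str}

To see that he can do so, note that $g\ge4N^2$ implies
\[
\frac{qd_i}{y_i^2}\le\frac{N-2}N\Big(\frac{N+i}{N+i-1}+\frac{(N+i)^2}{gN}\Big)\le\Big(1-\frac2N\Big)\Big(1+\frac2N\Big)\le1 .
\]
Each group begins step $i$ with $y_{i-1}$ isolated vertices. After $j<d_i$ rounds there are therefore still at least $y_i^2-jq\ge q$ suitable free edges.

We call the resulting components \emph{blocks}. An edge that Client claimed in step $i$ is a block of \emph{rank} $i$ and \emph{value} $2/(1+i/K)$. A vertex that is still isolated is a block of rank $K$ and value $1/2$. Vertices inherit the rank of their block. An edge between vertices of ranks $i$ and $j$ is \emph{saved} if their groups meet after step $\min\{i,j\}$. Saved edges have not been offered, and they join distinct blocks.

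\begin{lemma}\label{lem:blocks}
The following hold.
\begin{enumerate}[(a)]\setlength{\itemsep}{0pt}
\item All values lie in $[1/2,2]$, and those of rank less than $K$ are at least $1$. Values of distinct ranks differ by at least $1/(2K)$.
\item For a block of value $w$, the sum over its saved edges of the value of the block at the other end is $q(w+O(1/K))$.
\item Every block sends at least $0.3q$ saved edges to blocks of rank less than $K$, and at most $4q/K$ to the blocks of any one such rank.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate. Up to factors $1+O(1/K)$, each group contains $(g/K)(1+j/K)^{-2}$ vertices of rank $j<K$ and $g/2$ vertices of rank $K$. A vertex of rank $i=\tau K$ is joined by saved edges to the vertices of rank $j$ in exactly $(K-1-\min\{i,j\})_+$ groups. Up to an error of $O(1/K)$, its contribution to the sum in (b), divided by $q$, is therefore
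\[
\int_0^1\frac{2(1-\min\{\tau,z\})}{(1+z)^3}\,dz+\frac{1-\tau}4=\frac1{1+\tau}.
\]
Indeed, both sides equal $1$ at $\tau=0$ and have derivative $-(1+\tau)^{-2}$. Summing over the one or two vertices of the block gives (b). Part (c) follows from $\int_0^1(1-z)(1+z)^{-2}\,dz=1-\ln2>0.3$ and $2Kd_j\le4g$.
\end{proof}

Waiter now declares some blocks to be \emph{pieces}. A block is \emph{unused} if it has never been part of a piece. An \emph{exit} of a piece $P$ is a free saved edge from $P$ to an unused block, and it has the rank and value of that block. The \emph{budget} $\beta(P)$ is the total value of the exits of $P$, divided by $q$. From now on Waiter offers only exits, so in each round one piece, the \emph{winner}, absorbs an unused block. He may abandon pieces, and he may lower a budget by giving up exits.

We assume for now that at most $n/K$ blocks are ever used. This will be checked in the proof of Proposition~\ref{prop}.

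\begin{obs}\label{obs:round}
In each round, every budget drops by $1/q$ times the total value of the offered exits of its piece, and the winner's budget rises by the value of the absorbed block. This holds up to errors whose absolute values sum to at most $C_0/K$, where $C_0$ is an absolute constant.
\end{obs}

\begin{proof}
At most $4n/K=O(q/K)$ edges join the absorbed block to used blocks. These include all exits that disappear without being offered. All other saved edges of the block become exits of the winner, so Lemma~\ref{lem:blocks}~(b) applies.
\end{proof}

Let $\eta>0$ be a constant that is sufficiently small in terms of $C_0$, and let $M$ be a power of $16$ with $16\le M\le\eta K$.

\begin{str}\label{str:conc}
Call a piece $P$ \emph{poor} if currently $\beta(P)<M$. An exit of value $w$ of a poor piece $P$ has \emph{price} $(1+\beta(P)/M)w$. In each round Waiter does the following.
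\begin{enumerate}[(i)]\setlength{\itemsep}{0pt}
\item If the poor pieces have fewer than $8Kq$ exits in total, he stops.
\item Otherwise he offers $q$ of these exits whose prices differ by less than $1/(2K)$.
\end{enumerate}
\end{str}

Part (ii) is possible because all prices lie in $[0,4)$. By Lemma~\ref{lem:blocks}~(a), the offered exits of any one piece all have the same rank.

\begin{lemma}\label{lem:conc}
Suppose that there are $m\ge1536K/M$ pieces, all with budget in $[M/16,M+3]$. Then Strategy~\ref{str:conc} stops after $O(mM^2)$ rounds, and at that point at least $m/64$ pieces have budget at least $M$.
\end{lemma}

\begin{proof}
Only the winner's budget can increase, and by at most $3$, so all budgets stay at most $M+3\le2M$. Call a round \emph{good} if the winner supplied at most $0.95q$ of the offered exits. Suppose that $T$ rounds have been played, $T'$ of them good.

We first show that good rounds are frequent. Let $e_j(P)$ be the number of exits of $P$ of rank $j$, and put
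\[
S=\sum_P\sum_{j<K}\min\{e_j(P),\,q/20\}.
\]
By Lemma~\ref{lem:blocks}~(a) we always have $0\le S\le2mMq$. Removing the offered exits lowers $S$ by at most $q$. In a round that is not good it lowers $S$ by at most $q/10$, since all but $q/20$ of them have the same piece and rank. A further $O(q/K)$ exits disappear.

On the other hand, by Lemma~\ref{lem:blocks}~(c) the winner $P$ gains at least $0.3q-O(q/K)$ exits of rank less than $K$. At most $40M$ such ranks end the round with $e_j(P)>q/20$, and they receive at most $160Mq/K\le160\eta q$ of the new exits. Each of the other new exits raises $S$ by one. Altogether $S$ drops by at most $q$ in a good round and rises by at least $q/10$ in any other round. Hence
\begin{equation}\label{eq:good}
T\le11T'+20mM .
\end{equation}

Now consider $\Psi=\sum_P\big(\beta(P)+\beta(P)^2/(2M)\big)$. If the budgets change by $\delta(P)$ in a round, then $\Psi$ changes by
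\[
\sum_P\Big(1+\frac{\beta(P)}M\Big)\delta(P)+\frac1{2M}\sum_P\delta(P)^2 .
\]
By Observation~\ref{obs:round}, the first sum is within $3C_0/K$ of the price of Client's edge minus the average offered price. It is therefore at least $-(3C_0+1)/K$. In a good round in which a block of value $w$ is absorbed, all offered exits of the winner $P$ have value $w$, so $\delta(P)\ge w/20-C_0/K\ge1/50$. Using~\eqref{eq:good} and $M\le\eta K$, the total change of $\Psi$ is at least
\[
\frac{T'}{5000M}-\frac{(3C_0+1)T}K\ge\frac{T'}{10^4M}-\frac m4 .
\]
A budget of at most $M+3$ contributes at most $2M$ to $\Psi$. Thus $T'=O(mM^2)$, and $T=O(mM^2)$ by~\eqref{eq:good}.

When Waiter stops, the poor pieces have total budget at most $16K$ and contribute at most $24K$ to $\Psi$. The number of other pieces is then at least
\[
\frac{mM/16-m/4-24K}{2M}\ge\frac m{64}.\qedhere
\]
\end{proof}

A piece with a large budget can grow for a long time on its own.

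\begin{lemma}\label{lem:grow}
Suppose that there are $m$ pieces, all with budget at least $M$. Within $mM^2/32$ rounds Waiter can ensure that at least $m/2$ of them absorb $M^2/32$ blocks each and still have budget at least $M/2$.
\end{lemma}

\begin{proof}
A piece with budget at least $M/2$ has at least $Mq/4$ exits, so $q$ of them have values differing by at most $6/M$. Waiter takes the pieces in turn and makes $M^2/32$ such offers for each, moving on early if its budget is below $M/2$. By Observation~\ref{obs:round}, the absolute changes of all budgets sum to at most $6/M+C_0/K\le7/M$ per round, and hence to less than $mM/4$ overall. So fewer than $m/2$ budgets ever fall below $M/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Let $M=16^J$ be the largest power of $16$ not exceeding $\eta K$. Let $m^*$ be the largest power of $128$ not exceeding $\eta'n/K^3$, where $\eta'>0$ is a small constant. Put $m_0=10^5/\eta$, so that $m_0M/2\ge1536K$. For $A$ large we have $J\ge1$ and $m^*\ge m_0$.

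After following Strategy~\ref{str:blocks}, Waiter chooses $64^Jm^*$ of the $\Theta(n)$ blocks of rank at most $K/2$ as pieces. Their budgets lie in $[1,3]$. For $j=1,\dots,J$ he applies Lemma~\ref{lem:conc} with $16^j$ in place of $M$, and keeps $64^{J-j}m^*$ pieces of budget at least $16^j$. The lemma applies because $64^{J-j+1}m^*16^j\ge m^*M$. This takes $O(4^{j-J}m^*M^2)$ rounds for each $j$ and leaves $m^*$ pieces of budget at least $M$.

As long as he has $m\ge m_0$ pieces of budget at least $M$, he now repeats the following. He applies Lemma~\ref{lem:grow}, keeps $m/2$ of the pieces it provides, and lowers any budget above $M+3$ into $[M,M+3]$. He then applies Lemma~\ref{lem:conc} and keeps $m/128$ pieces of budget at least $M$. One repetition takes $O(mM^2)$ rounds.

In total $O(m^*M^2)$ blocks are used. For $\eta'$ small enough this is less than $n/(2K)$, so our standing assumption is never violated. There are at least $\log_{128}(m^*/m_0)=\Omega(\ln(n/K^3))$ repetitions, and a piece that survives all of them gains at least $M^2/32=\Omega(K^2)$ vertices in each.
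\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
The third case follows from~\eqref{eq:old} and Lemma~\ref{lem:super}, the upper bound being trivial for $\e>1/2$.

In the first case the upper bound is Lemma~\ref{lem:sub}. For the lower bound, let $K$ be the largest even integer not exceeding $\min\{1/\e,(n/A)^{1/3}\}$. If $K\ge A$, then $K=\Omega(1/\e)$ and $n/K^3\ge\max\{\e^3n,A\}$, so Proposition~\ref{prop} gives the claim. Otherwise $\e=\Omega(1)$, and we use the bound $L(n,2n)=\Omega(\ln n)$ from~\cite[Proposition 1.2]{BHKL}.

The second case follows by monotonicity from the other two, applied with $b+1=n\pm\lceil n^{2/3}\rceil$.
\end{proof}

\section{A supercritical strategy for Waiter -- Proof of Theorem~\ref{thm:giant}}\label{sec:giant}

It remains to prove the lower bound in Theorem~\ref{thm:giant}. A forest with $\Theta(\e^2n)$ roots can be grown noticeably beyond $2\e n$ vertices, but the edges saved along the way suffice to join only $O(\e^3n)$ trees. Waiter therefore begins by letting most of the trees die, in such a way that the survivors inherit their capacity to grow.

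Throughout, $\e$ is small and $n$ is large in terms of $\e$. We let Waiter offer $q$ edges per round, where $q\in\{b+1,b+2\}$ is even. Put
\[
a=\lceil1/(8\e)\rceil,\qquad m=\lfloor\e^3n/4\rfloor,\qquad r=am .
\]
Waiter chooses $r$ roots, whose components we again call \emph{pieces}. Vertices in pieces are \emph{touched}, and $R$ is the set of all other vertices. A touched vertex is \emph{fresh} if all of its edges to $R$ are free. No edge inside $R$ will be offered, so every vertex is fresh when it is first touched.

To \emph{grow} a piece, Waiter goes through its fresh vertices, including those that join on the way, and offers their edges to $R$, $q$ per round. He moves on to the next vertex only when the current one has no such edges left. While at most $3\e n$ vertices are touched, he can continue whenever the piece has two fresh vertices.

\begin{str}\label{str:giant}
Waiter plays in four phases.
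\begin{enumerate}[(i)]\setlength{\itemsep}{0pt}
\item Each vertex receives two \emph{chips} when it is first touched. Spending a chip of $v$ means offering $q/2$ free edges between $v$ and $R$. While two pieces hold the same number $i$ of chips with $0<i<2a$, Waiter plays a round in which both spend a chip, taken from a vertex with a single chip if there is one. Afterwards he keeps only the pieces with $2a$ chips.
\item He grows each kept piece in turn for $\lceil1.5\e^{-2}\rceil$ rounds.
\item He grows one kept piece $P$ for another $\lceil\e n\rceil$ rounds. Then, for each other kept piece, he offers $q$ edges between that piece and $P$.
\item He grows the resulting tree until $\lceil2.02\e n\rceil$ vertices are touched.
\end{enumerate}
\end{str}

Phase (i) is a version of the chip-firing process analysed in~\cite{ALSSTW}. Let $x_1$ be the number of touched vertices at its end.

\begin{obs}\label{obs:chips}
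Waiter can follow phase (i), and $x_1\le(1/128+O(\e))\e n$. He keeps between $m-a$ and $m$ pieces, each with at least $a$ fresh vertices.
\end{obs}

\begin{proof}
Whichever edge Client takes, the two pieces end the round with $i-1$ and $i+1$ chips. So there are always $2r$ chips, and the sum of the squared chip counts rises by $2$ per round. This sum never exceeds $4ar$, which gives $x_1\le r+2ar$. In particular $|R|\ge q$ throughout, so both chips of any vertex can be spent.

At the end the chip counts strictly between $0$ and $2a$ are distinct and sum to at most $2a^2$, which gives the number of kept pieces. Each piece has at most one vertex with a single chip, so a kept piece has $a$ vertices with two chips.
\end{proof}

Let $h(x)=\e x-x^2/(2n)$.

\begin{lemma}\label{lem:fresh}
Suppose that Waiter grows a piece while the number of touched vertices rises from $x_0$ to $x\le3\e n$. Then the number of its fresh vertices changes by at least
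\[
h(x)-h(x_0)-O(\e^2)(x-x_0)-1 .
\]
\end{lemma}

\begin{proof}
Label each round by the number $t$ of vertices touched before it, and give the edges offered in it weight $1/(n-t-3)$. Suppose that a vertex runs out of edges in round $t$. Then at least $n-t-1$ of its edges were offered, all in rounds $t-2$, $t-1$ and $t$ since $n\le2q$. These edges have total weight at least $1$. Hence the number of vertices that cease to be fresh is at most
\[
1+\sum_{t=x_0}^{x-1}\frac q{n-t-3}=1+\sum_{t=x_0}^{x-1}\Big(1-\e+\frac tn+O(\e^2)\Big),
\]
while $x-x_0$ fresh vertices join the piece.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:giant}]
We check that Waiter can complete Strategy~\ref{str:giant}. During phase (ii) at most $(1/128+3/8+O(\e))\e n\le0.39\e n$ vertices are touched. By Lemma~\ref{lem:fresh}, a piece that has been grown for $j$ rounds has at least $a-1+0.6\e j$ fresh vertices. So this phase can be completed, and afterwards every kept piece has at least $1/\e$ fresh vertices.

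Suppose that phase (iii) starts with $x_2\le0.39\e n$ touched vertices. While $P$ grows we have
\[
h(x)-h(x_2)=(x-x_2)\Big(\e-\frac{x+x_2}{2n}\Big)\ge0.1\e(x-x_2),
\]
so $P$ always has at least $1/\e-1$ fresh vertices. All edges between its $\lceil\e n\rceil$ new vertices and the fresh vertices of another kept piece have been saved: they were free when the phase began and have not been offered since. There are at least $n\ge q$ of them for each piece, so Waiter can force Client to join all kept pieces into one tree.

In phase (iv) we sum Lemma~\ref{lem:fresh} over the at most $m+2$ periods of growth. For $x\le\lceil2.02\e n\rceil$ we have $h(x)\ge-0.0202\e^2n-1$. So when $x$ vertices are touched, the number of fresh vertices of the tree is at least
\[
(m-a)a+h(x)-h(x_1)-O(\e^3n)\ge\Big(\frac1{32}-0.0202-\frac1{128}-O(\e)\Big)\e^2n\ge2 .
\]
Hence Waiter completes this phase as well. The final tree contains every vertex touched after phase (i), so its order is at least $2.02\e n-x_1\ge2.01\e n$.
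\end{proof}

\section{Concluding remarks and open questions}\label{sec:remarks}

The random graph predicts the order of $L(n,b)$ throughout the phase transition, but not the leading constant of the giant component. We have not determined that constant. The value $2.01$ was chosen to keep Section~\ref{sec:giant} short.

\begin{question}
Is there a constant $\kappa$ such that $L(n,\lfloor(1-\e)n\rfloor)/(\e n)\to\kappa$ as first $n\to\infty$ and then $\e\to0$? If so, what is its value?
\end{question}

On the subcritical side, the proof of Lemma~\ref{lem:sub} gives $L(n,b)\le(2+o(1))\e^{-2}\ln(\e^3n)$ when $\e\to0$ and $\e^3n\to\infty$. This is the asymptotic order of the largest component of the random graph~\cite{Luc}, whereas Proposition~\ref{prop} loses a constant factor.

\begin{question}
Do we have $L(n,b)=(2+o(1))\e^{-2}\ln(\e^3n)$ in this range?
\end{question}

\end{document}
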